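\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\re}{\mathbb{R}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\ep}{\epsilon}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Levi Factors of Complete Affine Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A group $\Gamma$ of affine transformations of a real vector space $V$
is called \emph{proper} if, for every compact $K\subset V$, the set
$$\{\gamma\in\Gamma : \gamma K\cap K\neq\emptyset\}$$
is finite. The complete affine manifolds are the quotients of $V$ by
torsion-free proper groups. Milnor \cite{milnor} asked whether every
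proper group is virtually polycyclic, and Margulis \cite{margulis}
answered with a proper free group acting on $\re^3$. Its linear part
is Zariski dense in $\SO(2,1)$. Abels-Margulis-Soifer \cite{ams02}
then showed that there is a proper group on $\re^{2n+1}$ with linear
part Zariski dense in $\SO(n+1,n)$ if and only if $n$ is odd.

In general the linear part need not be semisimple. By the \emph{Levi
factor} of $\Gamma$ we mean a maximal connected semisimple subgroup
$S$ of its Zariski closure. This group fixes a point of $V$, and so it
may be regarded as a subgroup of $\GL(V)$, well defined up to
conjugacy. It is trivial exactly when $\Gamma$ is virtually solvable.
The following form of Milnor's problem is raised in the survey of
Danciger-Drumm-Goldman-Smilga \cite{ddgs}: \emph{which semisimple
linear groups are Levi factors of proper groups?} The known
low-dimensional cases of Auslander's conjecture, which asserts that
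$S$ is trivial if $V/\Gamma$ is compact, are proved by going through
the possible Levi factors (see Fried-Goldman \cite{fg}, Tomanov
\cite{tomanov}, and Abels-Margulis-Soifer \cite{ams20}). The
representations which are hard to exclude there are those of small
dimension.

We solve this problem for the split classical groups in their smallest
representations. Say that a classical group $S$ has \emph{standard
type} on $V$ if $V$ is nontrivial as an $S$-module and is a sum of
copies of the standard representation, its dual, and the trivial
representation. No condition is placed on the multiplicities, or on
the solvable radical of the Zariski closure. We will prove

\begin{thm}\label{main-thm}
Let $n\ge2$, and let $S$ be one of the groups
$$\SL(n,\re),\qquad \SO(n,n),\qquad \SO(n+1,n),\qquad \Sp(2n,\re).$$
There is a complete affine manifold whose holonomy group has Levi
factor $S$, of standard type, if and only if $n$ is odd and $S$ is not
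symplectic. In that case the least dimension of such a manifold is
$2n+1$.
\end{thm}

The examples for $\SO(n+1,n)$ are those of \cite{ams02}. The other two
families are new. To describe them, let $W=\re^n\oplus(\re^n)^*$ carry
the quadratic form $Q(v,\alpha)=\alpha(v)$, so that
$\SL(n,\re)\subset\SO(W)=\SO(n,n)$. Let $G_n$ be the group of affine
maps of $W\times\re$ of the form
\begin{equation}\label{G-def}
(w,t)\mapsto (Aw+b,\; t+\phi(w)+\tau),
\end{equation}
where $A\in\SO(W)$, $b\in W$, $\phi\in W^*$ and $\tau\in\re$.

\begin{thm}\label{exist-thm}
Let $n\ge3$ be odd. There is a nonempty open set of pairs in
$G_n\times G_n$, each of which freely generates a proper group. Some
of these groups have Levi factor $\SO(n,n)$, and some have Levi factor
$\SL(n,\re)$.
\end{thm}

The remaining groups in Theorem \ref{main-thm} are excluded by the
following obstruction. Here $w_0$ is the longest element of the Weyl
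group.

\begin{thm}\label{obstr-thm}
Let $\Gamma\subset\Aff(V)$ have a nontrivial split Levi factor $S$.
Assume that $w_0$ fixes no nonzero weight of $S$ on $V$, and that
$w_0$ acts trivially on the zero weight space. Then $\Gamma$ is not
proper.
\end{thm}

The mechanism behind Theorem \ref{exist-thm} differs from the usual
one. If $\gamma$ is as in (\ref{G-def}) and $1$ is not an eigenvalue
of $A$, then $\gamma$ preserves a unique line parallel to the
$t$-axis, and translates it by a number $\alpha(\gamma)$, its Margulis
invariant. In Margulis's examples this invariant has constant sign.
Here $\alpha(\gamma^{-1})=-\alpha(\gamma)$, and one would expect to be
able to cancel the two translations and contradict properness. This
turns out to be impossible. Along a reduced word, the part of $W$
which is neither strongly expanded nor strongly contracted is a
Lorentz plane, and we arrange that each letter translates this plane
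toward the future. A long orbit with bounded endpoints can then spend
only a bounded time inside the light cone. It spends the rest in a
single one of the two spacelike wedges, and there the term $\phi(w)$
drives $t$ in a fixed direction.

Theorem \ref{obstr-thm} is a version of Margulis's opposite sign lemma
\cite{margulis,ams02}, and as in those papers we work with products of
large positive and negative powers of a hyperbolic element. In the
presence of a radical, the quantities to be cancelled lie in a
nilpotent group instead of a vector space. We cancel them exactly, by
means of an iterated commutator.

Section \ref{levi-sec} recalls the facts we need about algebraic
groups. In Sections \ref{marg-sec} and \ref{split-sec} we embed one of
Margulis's groups in $G_n$ and study its deformations. Section
\ref{rec-sec} contains the main estimate, and Theorem \ref{exist-thm}
is deduced from it in Section \ref{proper-sec}. Sections
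\ref{neutral-sec} and \ref{return-sec} prove Theorem \ref{obstr-thm}.
In Section \ref{class-sec} we go through the classical groups and find
the least dimension.

Our results should be compared with Smilga's criterion for semisimple
linear parts:

\begin{thm}\cite{smilga22}\label{smilga-thm}
Let $V$ be an irreducible representation of a semisimple real Lie
group $S$. Suppose that some vector of $V$ is fixed by the centralizer
of a maximal split torus but not by $w_0$. Then there is a proper
nonabelian free subgroup of $\Aff(V)$ whose linear part is Zariski
dense in the image of $S$.
\end{thm}

Smilga \cite{smilga20} has also proved a partial converse, for
irreducible representations under additional hypotheses. Theorem
\ref{obstr-thm} is a converse of the same kind which allows an
arbitrary radical. Theorem \ref{exist-thm} shows that there is no full
converse for Levi factors: in our examples the zero weight space is
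the $t$-axis, on which all of $S$ acts trivially. As far as we know,
all earlier constructions of proper groups which are not virtually
solvable, including those of Danciger-Gu\'eritaud-Kassel \cite{dgk},
have a vector as in Theorem \ref{smilga-thm}.

We do not determine the Levi factors for other representations or for
non-split groups, and we prove no new case of Auslander's conjecture.
Our examples do bear on dimension $7$, the first dimension not covered
by \cite{ams20}. They show that $\SO(3,3)$ cannot be excluded there by
properness alone. Nor is it excluded by the usual bound on
cohomological dimension \cite{tomanov}, since its symmetric space has
dimension $9$.

\section{Levi factors and loxodromic elements}\label{levi-sec}

Algebraic groups are identified with their groups of real points, and
the words connected and perfect are meant in the algebraic sense.

\begin{lem}\label{perfect-lem}
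If $\Gamma\subset\Aff(V)$ has Levi factor $S$, then $\Gamma$ has a
subgroup whose Zariski closure $G$ is connected and perfect, and is of
the form $U\rtimes S$ with $U$ unipotent.
\end{lem}
\begin{proof}
A subgroup of finite index has connected Zariski closure. The terms of
its derived series are Zariski dense in the terms of the derived
series of the closure. The latter series becomes constant, and each of
its terms contains $S$. The radical of a connected perfect group is
unipotent.
\end{proof}

For such a $G$ we write $\gamma\mapsto\bar\gamma$ for the projection
to $S$. By a theorem of Mostow \cite{mostow}, each semisimple element
of $G$ lies in a conjugate of $S$.

Now let $S$ be nontrivial and split. Let $T$ be a split maximal torus,
$\mathfrak a$ its Lie algebra, and $\mathfrak a^+$ an open Weyl
chamber. An element $g\in S$ is \emph{loxodromic} if it is conjugate
to $m\exp\lambda$ with $\lambda=\lambda(g)\in\mathfrak a^+$, $m\in T$
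and $m^2=1$. We have $\lambda(g^{-1})=-w_0\lambda(g)$. If
$\Delta\subset S$ is a Zariski dense subgroup, its \emph{limit cone}
is the closure of the union of the rays through the vectors
$\lambda(g)$, for $g\in\Delta$ loxodromic. Benoist has shown that the
limit cone is convex and has nonempty interior \cite{benoist} (see
also \cite[Chapter 6]{bq}).

\begin{lem}\label{lox-lem}
Let $\Delta\subset S$ be a Zariski dense subgroup and $V$ an
$S$-module.
\begin{enumerate}
\item There is a loxodromic $g\in\Delta$ so that
$\chi(\lambda(g))\neq0$ for every nonzero weight $\chi$ of $V$.
\item If $w_0$ fixes no nonzero weight of $V$, then $g$ can be chosen
so that, in addition, $\chi$ and $w_0\chi$ have opposite signs at
$\lambda(g)$ for every nonzero weight $\chi$.
\end{enumerate}
\end{lem}
\begin{proof}
The conditions define open cones in $\mathfrak a$, so it is enough to
satisfy them at a point of the limit cone. For (1), this is possible
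because the limit cone has interior. For (2), note that the interior
is convex and invariant under the involution $-w_0$. It therefore
meets the subspace $\{a : w_0a=-a\}$ in a nonempty relatively open
set. A weight vanishes on this subspace only if it is fixed by $w_0$.
So we may choose $a$ in this set with $\chi(a)\neq0$ for all nonzero
weights $\chi$, and then $(w_0\chi)(a)=-\chi(a)$.
\end{proof}

We will also use the fact that, in characteristic zero, the pairs
which generate a Zariski dense subgroup of a connected semisimple
group $S$ form a nonempty Zariski open subset of $S\times S$ (see
\cite{bggt}). In particular they are dense in the usual topology.

\section{A Margulis group}\label{marg-sec}

The group in this section comes from Margulis's construction
\cite{margulis}. In the spirit of Goldman-Labourie-Margulis
\cite{glm}, we express its positivity as the positivity of a function
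on the space of bi-infinite geodesics.

Let $J=\mathfrak{sl}(2,\re)$, with the invariant form $\langle
X,Y\rangle=\frac12\mbox{tr}\,XY$. For distinct lines $\xi,\eta$ in
$\re^2$, let $\nu(\xi,\eta)\in J$ be the map which is $1$ on $\xi$ and
$-1$ on $\eta$. Then
\begin{equation}\label{nu-eq}
\nu(\eta,\xi)=-\nu(\xi,\eta),\qquad
\langle\nu(\xi,\eta),\nu(\xi,\eta')\rangle=1.
\end{equation}
The second formula holds because both matrices are upper triangular,
with diagonal $(1,-1)$, in any basis whose first vector spans $\xi$.

Let $F$ be the free group on $s_1,s_2$, and call $s_1^{\pm1}$,
$s_2^{\pm1}$ the \emph{letters}. Choose a homomorphism $s\mapsto h_s$
from $F$ to $\SL(2,\re)$ so that $h_{s_1}$ and $h_{s_2}$ are
hyperbolic with four distinct eigenlines. For each letter $s$, let
$\xi_s$ be the attracting line of $h_s$, and put
$$u_s=\nu(\xi_s,\xi_{s^{-1}}).$$
Then $h_s$ fixes $u_s$ in the adjoint representation, and
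$u_{s^{-1}}=-u_s$. By (\ref{nu-eq}) and continuity, there are disjoint
closed intervals $I_s\subset\re\mathbb P^1$, with $\xi_s$ in the
interior of $I_s$, so that
\begin{equation}\label{interval-eq}
\tfrac23<\langle u_s,\nu(\xi,\eta)\rangle<\tfrac32
\qquad\mbox{for }\xi\in I_s,\ \eta\in I_{s'},\ s'\neq s.
\end{equation}
Replace $h_{s_1}$ and $h_{s_2}$ by high powers. We may then assume
that $h_s$ maps every line outside $I_{s^{-1}}$ into $I_s$, and at
least doubles the length of the vectors in such a line. The derivative
of $h_s$ on $\re\mathbb P^1$ is then at most $\frac14$ outside
$I_{s^{-1}}$.

Let $\Sigma$ be the compact space of sequences of letters
$\omega=(\omega_j)_{j\in\mathbb Z}$ with
$\omega_{j+1}\neq\omega_j^{-1}$, and let $\sigma$ be the shift,
$(\sigma\omega)_j=\omega_{j+1}$. The nested intersections
\begin{align*}
\xi(\omega)&=\bigcap_{j\ge0}h_{\omega_{-1}}\cdots h_{\omega_{-j}}
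I_{\omega_{-j-1}},\\
\eta(\omega)&=\bigcap_{j\ge0}h_{\omega_0}^{-1}\cdots
h_{\omega_{j-1}}^{-1}I_{\omega_j^{-1}}
\end{align*}
define two distinct lines, which depend continuously on $\omega$. The
map $h_{\omega_0}$ takes them to $\xi(\sigma\omega)$ and
$\eta(\sigma\omega)$. Choose a continuous $P\colon\Sigma\to\SL(2,\re)$
whose columns span $\xi(\omega)$ and $\eta(\omega)$, the first column
being a unit vector. Then
\begin{equation}\label{diag-eq}
P(\sigma\omega)^{-1}h_{\omega_0}P(\omega)=
\begin{pmatrix}d&0\\0&d^{-1}\end{pmatrix},\qquad |d|\ge2.
\end{equation}
Put $\nu(\omega)=\nu(\xi(\omega),\eta(\omega))$. Since $h_{\omega_0}$
fixes $u_{\omega_0}$ and takes $\nu(\omega)$ to $\nu(\sigma\omega)$,
(\ref{interval-eq}) gives
\begin{equation}\label{r-eq}
r(\omega)=\langle u_{\omega_0},\nu(\omega)\rangle
=\langle u_{\omega_0},\nu(\sigma\omega)\rangle
\in(\tfrac23,\tfrac32).
\end{equation}

Now let $n\ge3$ be odd, and identify $\re^n$ with the
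$\SL(2,\re)$-module
$$E=J\oplus(\re^2)^{\oplus\frac{n-3}2}.$$
This is the only place in the construction where the parity of $n$ is
used. For $X\in J$, let $X^\flat\in E^*$ be $\langle X,\cdot\rangle$
on $J$ and zero on the other summands. For each letter $s$, let $A_s$
be the action of $h_s$ on $W=E\oplus E^*$, and put
$$b_s=(u_s,u_s^\flat),\qquad
\phi_s(v,\alpha)=u_s^\flat(v)-\alpha(u_s),\qquad \tau_s=0.$$
Let $\rho_0(s)\in G_n$ be the map (\ref{G-def}) with these data. Since
$A_sb_s=b_s$, $\phi_s\circ A_s=\phi_s$ and $\phi_s(b_s)=0$, we have
$\rho_0(s^{-1})=\rho_0(s)^{-1}$. So $\rho_0$ extends to a homomorphism
$F\to G_n$.

The element $\nu(\omega)$ of the Lie algebra acts on $W$ with integer
eigenvalues. Write
$$W=W^+(\omega)\oplus W^0(\omega)\oplus W^-(\omega)$$
according to their signs. The middle summand is a plane with basis
$$e(\omega)=(\nu(\omega),0),\qquad f(\omega)=(0,\nu(\omega)^\flat),$$
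and $Q(xe+yf)=xy$. The map $A_{\omega_0}$ takes the splitting and the
basis at $\omega$ to those at $\sigma\omega$. By (\ref{r-eq}), the
component of $b_{\omega_0}$ in $W^0(\sigma\omega)$ is
$r(\omega)[e(\sigma\omega)+f(\sigma\omega)]$, while
$$\phi_{\omega_0}(e(\omega))=r(\omega),\qquad
\phi_{\omega_0}(f(\omega))=-r(\omega).$$

Finally, take a Euclidean norm on $W$ for which the weight spaces of
the diagonal subgroup of $\SL(2,\re)$ are orthogonal, and transport it
by $P(\omega)$ to a norm $|\cdot|_\omega$. These norms are uniformly
equivalent to each other. By (\ref{diag-eq}), as a map from
$|\cdot|_\omega$ to $|\cdot|_{\sigma\omega}$, $A_{\omega_0}$
multiplies lengths by at least $2$ on $W^+$, by $1$ on $W^0$, and by
at most $\frac12$ on $W^-$.

\section{Invariant splittings}\label{split-sec}

For any homomorphism $\rho\colon F\to G_n$ and any letter $s$, we
continue to write $A_s,b_s,\phi_s,\tau_s$ for the data of $\rho(s)$.

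\begin{prop}\label{split-prop}
There is a constant $C_0$ with the following property. For each
$\kappa>0$ there is a neighborhood $\mathcal U_\kappa$ of $\rho_0$ in
${\rm Hom}(F,G_n)=G_n\times G_n$, so that for each $\rho\in\mathcal
U_\kappa$ there are a continuous splitting $W=W^+(\omega)\oplus
W^0(\omega)\oplus W^-(\omega)$ and a continuous basis
$e(\omega),f(\omega)$ of $W^0(\omega)$ satisfying
\begin{enumerate}
\item $A_{\omega_0}$ takes the splitting at $\omega$ to the splitting
at $\sigma\omega$. It multiplies lengths by at least $\frac32$ on
$W^+$ and by at most $\frac23$ on $W^-$.
\item The three projections of the splitting, and all the
$b_s,\phi_s,\tau_s$, have norm at most $C_0$.
\item There is a number $\mu=\mu(\omega)$ with $|\mu-1|\le\kappa$ and
$$A_{\omega_0}e(\omega)=\mu\,e(\sigma\omega),\qquad
A_{\omega_0}f(\omega)=\mu^{-1}f(\sigma\omega).$$
\item The component of $b_{\omega_0}$ in $W^0(\sigma\omega)$ is
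$p\,e(\sigma\omega)+q\,f(\sigma\omega)$, and
$$\phi_{\omega_0}(e(\omega))=p',\qquad
\phi_{\omega_0}(f(\omega))=-q',$$
where $p,q,p',q'\in[\frac12,2]$ depend on $\omega$.
\end{enumerate}
\end{prop}
\begin{proof}
For $\rho_0$ we have verified all of this, with $\mu=1$ and with room
to spare in each inequality. We first show that the splitting persists.
This is the usual stability of dominated splittings (see e.g.\
\cite[Appendix B]{bdv}), and we recall the argument.

Let $(W_1,W_2)$ be either of the pairs $(W^+,W^0\oplus W^-)$ and
$(W^+\oplus W^0,W^-)$ of bundles over $\Sigma$ defined by $\rho_0$.
Identify a continuous section of ${\rm Hom}(W_1,W_2)$ with its graph.
The bundle map $(\omega,w)\mapsto(\sigma\omega,A_{\omega_0}w)$ acts on
these graphs. For $\rho_0$ the action is linear, of norm at most
$\frac12$ in the supremum norm. For $\rho$ near $\rho_0$ it is
therefore a contraction of the unit ball, and its fixed point tends to
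$0$ as $\rho\to\rho_0$. This gives invariant bundles near $W^+$ and
$W^+\oplus W^0$. The inverse bundle map similarly gives invariant
bundles near $W^-$ and $W^0\oplus W^-$. The new $W^0$ is the
intersection of the two larger bundles. The new splitting tends
uniformly to the old one as $\rho\to\rho_0$, which proves (1) and (2).

For $\rho$ near $\rho_0$, the form $Q$ still has signature $(1,1)$ on
$W^0(\omega)$. So there is a continuous basis $e,f$ of $W^0$ with
$Q(xe+yf)=xy$, which tends uniformly to the old basis as
$\rho\to\rho_0$. This proves (4). Since $A_{\omega_0}$ preserves $Q$,
its matrix from $W^0(\omega)$ to $W^0(\sigma\omega)$ preserves the
form $xy$. This matrix is close to the identity, so it is
$\mbox{diag}(\mu,\mu^{-1})$ with $\mu$ close to $1$. This proves (3).
\end{proof}

\section{A recursion in the Lorentz plane}\label{rec-sec}

The products of the numbers $\mu$ along a word may be exponentially
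large or small, and so the action of $\rho$ on $W^0$ is not close to
that of $\rho_0$ over long times. The next proposition needs no
information about these products.

\begin{prop}\label{rec-prop}
Let $0<\kappa\le\frac12$ and $R>0$. Suppose that real numbers
$x_j,y_j$, $0\le j\le\ell$, satisfy
$|x_0|,|y_0|,|x_\ell|,|y_\ell|\le R$ and
\begin{equation}\label{rec-eq}
x_{j+1}=\mu_jx_j+p_j,\qquad y_{j+1}=\mu_j^{-1}y_j+q_j,
\end{equation}
where $|\mu_j-1|\le\kappa$ and $p_j,q_j\in[\frac12,2]$. Then for any
$p_j',q_j'\in[\frac12,2]$,
$$\left|\sum_{j=0}^{\ell-1}(p_j'x_j-q_j'y_j)\right|
\ge\frac{\ell}{4\kappa}-C(R,\kappa),$$
where $C(R,\kappa)$ depends only on $R$ and $\kappa$.
\end{prop}
\begin{proof}
If $x_j\ge0$ then $x_{j+1}>0$, and the same holds for $y$. So the
indices $0,\dots,\ell$ fall into three consecutive intervals, any of
which may be empty. On the first, $x_j$ and $y_j$ are both negative.
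On the second, one of them, the same one throughout, is nonnegative
and the other is negative. On the third, both are nonnegative.

If $j$ and $j+1$ lie in the first interval, then
$$x_jy_j=(x_{j+1}-p_j)(y_{j+1}-q_j)\ge x_{j+1}y_{j+1}+\tfrac14.$$
If they lie in the third, then
$$x_{j+1}y_{j+1}=(\mu_jx_j+p_j)(\mu_j^{-1}y_j+q_j)
\ge x_jy_j+\tfrac14.$$
The product $x_jy_j$ is nonnegative on these two intervals, and it is
at most $R^2$ for $j=0$ and $j=\ell$. So each of them contains at most
$4R^2+1$ indices. By running (\ref{rec-eq}) forward from $0$ and
backward from $\ell$, we see that $|x_j|$ and $|y_j|$ are bounded
there in terms of $R$.

On the second interval, the numbers $p_j'x_j-q_j'y_j$ all have the
same sign, and have absolute value at least $\frac12|x_j|$. Therefore
\begin{equation}\label{sum-eq}
\left|\sum_{j=0}^{\ell-1}(p_j'x_j-q_j'y_j)\right|
\ge\frac12\sum_{j=0}^{\ell-1}|x_j|-C(R).
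\end{equation}
On the other hand, summing the first equation of (\ref{rec-eq}) gives
$$x_\ell-x_0=\sum_{j=0}^{\ell-1}(\mu_j-1)x_j+\sum_{j=0}^{\ell-1}p_j,
\qquad\mbox{so}\qquad
\kappa\sum_{j=0}^{\ell-1}|x_j|\ge\frac\ell2-2R.$$
Substituting this in (\ref{sum-eq}) proves the proposition.
\end{proof}

\section{Properness}\label{proper-sec}

\begin{prop}\label{proper-prop}
If $\kappa$ is small enough, then every $\rho\in\mathcal U_\kappa$ is
injective and has proper image.
\end{prop}
\begin{proof}
Fix a compact $K\subset W\times\re$. In this proof $C_1$ and $C_2$
depend only on $C_0$, while $C_K$ is a changing constant which may
depend on $K$, $\kappa$ and $\rho$, but not on the word considered.

Let $\gamma=\omega_{\ell-1}\cdots\omega_0$ be a reduced word, and
suppose that $\rho(\gamma)$ takes a point $(w_0,t_0)\in K$ into $K$.
Extend the word to a sequence $\omega\in\Sigma$, and define
$(w_{j+1},t_{j+1})=\rho(\omega_j)(w_j,t_j)$. Using the splitting at
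$\sigma^j\omega$, write
$$w_j=w_j^++x_j\,e(\sigma^j\omega)+y_j\,f(\sigma^j\omega)+w_j^-.$$
By parts (1) and (2) of Proposition \ref{split-prop}, in the norms at
the appropriate points of $\Sigma$,
$$|w_{j+1}^-|\le\tfrac23|w_j^-|+C_0^2,\qquad
|w_j^+|\le\tfrac23|w_{j+1}^+|+C_0^2.$$
Since $w_0$ and $w_\ell$ are bounded, it follows that
$$\sum_{j=0}^{\ell-1}\left(|w_j^+|+|w_j^-|\right)\le C_1\ell+C_K.$$
By parts (3) and (4), the numbers $x_j,y_j$ satisfy (\ref{rec-eq}),
their values at $j=0,\ell$ are bounded by $C_K$, and
$$t_{j+1}-t_j=p_j'x_j-q_j'y_j
+\phi_{\omega_j}(w_j^++w_j^-)+\tau_{\omega_j}.$$
Now sum over $j$ and apply Proposition \ref{rec-prop} to find
$$|t_\ell-t_0|\ge\left(\frac1{4\kappa}-C_2\right)\ell-C_K.$$
As $C_2$ does not depend on $\kappa$, we may choose
$\kappa\le\frac12$ so that the coefficient of $\ell$ is positive.
Since $t_0$ and $t_\ell$ are bounded, so is $\ell$. Thus
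$\rho(\gamma)K$ meets $K$ for only finitely many $\gamma\in F$. In
particular the kernel of $\rho$ is finite, and so trivial.
\end{proof}

The set $\mathcal U_\kappa$ is the open set required in Theorem
\ref{exist-thm}. Let $S$ be $\SO(W)$ or $\SL(E)$. For $\rho_0$, the
pair $(A_{s_1},A_{s_2})$ lies in $S\times S$. By the last paragraph of
Section \ref{levi-sec}, there is a $\rho\in\mathcal U_\kappa$ for
which this pair generates a Zariski dense subgroup of $S$. The Zariski
closure of $\rho(F)$ then maps onto $S$ with unipotent kernel. So its
Levi factor is $S$, and by complete reducibility $S$ acts on
$\re^{2n+1}$ as $W\oplus\re$. This finishes the proof of Theorem
\ref{exist-thm}.

\begin{rem}
The term $\phi$ in (\ref{G-def}) cannot be omitted. If it vanishes on
a subgroup of $G_n$ with one of these two Levi factors, then the
commutator subgroup preserves $t$. By Lemma \ref{lox-lem}, it contains
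an element of infinite order for which $1$ is not an eigenvalue of
$A$, and such an element has a fixed point. So no proper group has
linear part Zariski dense in either of these two subgroups of
$\GL(2n+1,\re)$, although both are Levi factors of proper groups.
\end{rem}

\section{Neutral parts}\label{neutral-sec}

In this section and the next, $\Gamma$ satisfies the hypotheses of
Theorem \ref{obstr-thm}. A subgroup of a proper group is proper. So by
Lemma \ref{perfect-lem} we may assume that the Zariski closure of
$\Gamma$ is $G=U\rtimes S$.

Choose $g\in\Gamma$ so that $\bar g$ is as in part (2) of Lemma
\ref{lox-lem}. After replacing $g$ by its square, and $S$ and $T$ by
conjugates, we may assume that the Jordan decomposition of $g$ is
$g=(\exp\lambda)\,g_u$, with $\lambda\in\mathfrak a^+$ and $g_u\in U$.
Place the origin at a fixed point of $S$. We let $G$ act linearly on
$\hat V=V\oplus\re$, so that the affine action is the action on
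$V\times\{1\}$. Write
$$\hat V=V^+\oplus Z\oplus V^-,\qquad z=z^++z^0+z^-,$$
according to the signs of the weights at $\lambda$. Here
$V^\pm\subset V$, and $Z$ is the sum of $\re$ and the zero weight
space of $V$. The element $g$ preserves the three summands, and its
restriction $u$ to $Z$ is unipotent. Let $n_0\in S$ represent $w_0$.
By the choice of $g$ and by hypothesis, $n_0$ exchanges $V^+$ with
$V^-$ and fixes $Z$ pointwise.

Choose a $G$-invariant filtration $0=F_0\subset\dots\subset F_r=\hat
V$ so that $U$ acts trivially on each $F_i/F_{i-1}$. Each $F_i$ is the
sum of its intersections with $V^+$, $Z$ and $V^-$. Let $\mathcal
N\subset\GL(Z)$ be the group of maps which preserve each $F_i\cap Z$
and act trivially on the successive quotients. It is nilpotent, and it
contains $u$.

Let $N^+$ and $N^-$ be the unipotent subgroups of $S$ given by the
positive and the negative roots. Call $\delta\in G$ \emph{generic} if
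$\bar\delta$ lies in both of the open Bruhat cells $N^+n_0TN^+$ and
$N^-n_0TN^-$. The inverse of a generic element is generic, and
$\Gamma$ contains generic elements because it is Zariski dense.

\begin{lem}\label{generic-lem}
Let $\delta$ be generic and let $\ep$ be a sign. Then the map
$v\mapsto(\delta v)^{-\ep}$ is an isomorphism from $V^\ep$ to
$V^{-\ep}$. Consequently, for each $z\in Z$ there are unique $v,v'\in
V^\ep$ and $c_\ep(\delta)z\in Z$ with
\begin{equation}\label{c-eq}
\delta(z+v)=c_\ep(\delta)z+v'.
\end{equation}
Moreover $c_\ep(\delta)\in\mathcal N$ and
$c_\ep(\delta^{-1})=c_\ep(\delta)^{-1}$.
\end{lem}
\begin{proof}
First work in a quotient $F_i/F_{i-1}$, keeping the same names for the
three summands. There $\delta$ acts as $\bar\delta=n_1n_0mn_2$, with
$n_1,n_2\in N^\ep$ and $m\in T$. The group $N^\ep$ preserves $V^\ep$
and each coset $z+V^\ep$, $z\in Z$. Thus $n_2(z+v)=z+v_1$, where
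$v\mapsto v_1$ is a bijection of $V^\ep$, and
$$\bar\delta(z+v)=n_1(z+n_0mv_1),\qquad n_0mv_1\in V^{-\ep}.$$
This vector lies in $Z\oplus V^\ep$ if and only if $v_1=0$, and in
that case it lies in $z+V^\ep$.

Taking $z=0$, we see that $v\mapsto(\delta v)^{-\ep}$ is injective on
each quotient. It is therefore an isomorphism from $F_i\cap V^\ep$ to
$F_i\cap V^{-\ep}$ for every $i$, since these spaces have the same
dimension. So $c_\ep(\delta)$ is well defined and preserves each
$F_i\cap Z$. The computation above shows that it is the identity on
the successive quotients. The last assertion follows by applying
$\delta^{-1}$ to (\ref{c-eq}).
\end{proof}

Let $\ep,\ep'$ be signs. Let $\gamma_k\in G$ and $m_k\in\mathcal N$ be
sequences, with $\|m_k\|$ bounded by a polynomial in $k$. We say that
$\gamma_k$ has \emph{type} $(\ep,\ep')$ and \emph{neutral part} $m_k$
if there is a $\theta\in(0,1)$ so that, for all large $k$ and all
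$z\in\hat V$, the vector $y=\gamma_kz$ satisfies
\begin{equation}\label{type-eq}
|z^\ep|+|y^0-m_kz^0|+|y^{-\ep'}|
\le\theta^k\left(|z^{-\ep}|+|z^0|+|y^{\ep'}|\right).
\end{equation}
In that case the linear map $z\mapsto(z^{-\ep},z^0,y^{\ep'})$ is
injective. Since $\dim V^+=\dim V^-$, it is bijective, and so these
three components may be prescribed arbitrarily.

\begin{lem}\label{elem-lem}
If $\delta$ is generic, then $g^{-\ep k}\delta g^{\ep k}$ has type
$(\ep,-\ep)$ and neutral part $u^{-\ep k}c_\ep(\delta)u^{\ep k}$.
\end{lem}
\begin{proof}
Put $a=g^{\ep k}z$, $b=\delta a$, $y=g^{-\ep k}b$ and
$D=|z^{-\ep}|+|z^0|+|y^{-\ep}|$. Call a quantity \emph{small} if it is
at most $D$ times an exponentially decaying function of $k$. The
vectors
$$a^{-\ep}=g^{\ep k}z^{-\ep},\qquad b^{-\ep}=g^{\ep k}y^{-\ep}$$
are small, and $a^0=u^{\ep k}z^0$ is at most $D$ times a polynomial in
$k$. By Lemma \ref{generic-lem}, $a$ and $b$ are fixed linear
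functions of $(a^{-\ep},a^0,b^{-\ep})$, and $b^0-c_\ep(\delta)a^0$ is
a fixed linear function of $(a^{-\ep},b^{-\ep})$. So the latter vector
is small, while $|a|$ and $|b|$ are at most $D$ times a polynomial. It
follows that $z^\ep=g^{-\ep k}a^\ep$, $y^\ep=g^{-\ep k}b^\ep$, and
$$y^0-u^{-\ep k}c_\ep(\delta)u^{\ep k}z^0
=u^{-\ep k}\left(b^0-c_\ep(\delta)a^0\right)$$
are all small.
\end{proof}

\begin{lem}\label{comp-lem}
Suppose $\gamma_k$ has type $(\ep,\ep')$ and neutral part $m_k$, and
$\gamma_k'$ has type $(\ep',\ep'')$ and neutral part $m_k'$. Then
$\gamma_k'\gamma_k$ has type $(\ep,\ep'')$ and neutral part
$m_k'm_k$.
\end{lem}
\begin{proof}
We may use the same $\theta$ for both sequences. Let $y=\gamma_kz$ and
$x=\gamma_k'y$, and put
\begin{align*}
D&=|z^{-\ep}|+|z^0|+|x^{\ep''}|,\\
D_1&=|z^{-\ep}|+|z^0|+|y^{\ep'}|,\\
D_2&=|y^{-\ep'}|+|y^0|+|x^{\ep''}|.
\end{align*}
The two inequalities (\ref{type-eq}) give
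$$D_1\le D+\theta^kD_2,\qquad D_2\le D+(1+\|m_k\|)D_1.$$
For large $k$ we have $\theta^k(1+\|m_k\|)\le\frac12$, and then $D_1$
and $D_2$ are at most $D$ times a polynomial in $k$. Using
(\ref{type-eq}) again,
$$|z^\ep|+|x^0-m_k'm_kz^0|+|x^{-\ep''}|
\le\theta^k\left[(1+\|m_k'\|)D_1+D_2\right].$$
The right-hand side is at most $\theta^{k/2}D$ for large $k$.
\end{proof}

\section{Construction of a returning sequence}\label{return-sec}

We now produce infinitely many elements of $\Gamma$ which take a point
near the origin to another such point. Fix a generic $\delta\in\Gamma$
and put
$$X_k=g^{-k}\delta g^k,\qquad Y_k=g^k\delta g^{-k}.$$
By Lemmas \ref{generic-lem} and \ref{elem-lem}, both $X_k$ and
$X_k^{-1}$ have type $(+,-)$, with neutral parts inverse to each
other. Likewise $Y_k$ and $Y_k^{-1}$ have type $(-,+)$, with neutral
parts inverse to each other. Call a word in two symbols $X,Y$
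\emph{alternating} if it is nonempty and of the form
$$Y^{\pm1}X^{\pm1}\cdots Y^{\pm1}X^{\pm1}.$$
If $w$ is alternating, Lemma \ref{comp-lem} shows that $w(X_k,Y_k)$
has type $(+,+)$, and that its neutral part is obtained by evaluating
$w$ on the neutral parts of $X_k$ and $Y_k$.

\begin{lem}\label{word-lem}
Every term of the lower central series of the free group on $X,Y$
contains an alternating word.
\end{lem}
\begin{proof}
Put $v_1=Y$ and $v_{j+1}=v_jX^{-1}v_j^{-1}$. By induction, $v_j$
begins and ends with $Y^{\pm1}$ and its symbols alternate. So $v_jX$
is an alternating word. Since
$$v_{j+1}X=(v_jX)\,X^{-1}\,(v_jX)^{-1}\,X,$$
the word $v_jX$ lies in the $j$th term of the lower central series.
\end{proof}

\begin{prop}
There are $\gamma_k\in\Gamma$ and $z_k\in V$ so that $z_k\to0$,
$\gamma_kz_k\to0$, and $\gamma_k$ leaves every compact subset of $G$.
\end{prop}
\begin{proof}
Since $\mathcal N$ is nilpotent, Lemma \ref{word-lem} provides an
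alternating word $w$ which is trivial on every pair of elements of
$\mathcal N$. Then $\gamma_k=w(X_k,Y_k)$ has type $(+,+)$, and its
neutral part is the identity.

Let $o=(0,1)\in Z$ be the origin of the affine space. In
(\ref{type-eq}), prescribe $z^-=0$, $z^0=o$ and $y^+=0$. Then
$z=o+z^+$ lies in $V\times\{1\}$, and both $z$ and $y=\gamma_kz$ tend
to $o$. Next prescribe $z^-=0$ and $z^0=0$, and let $y^+$ be a fixed
nonzero vector. Then $z\to0$, while $\gamma_kz$ does not tend to $0$.
So $\|\gamma_k\|\to\infty$.
\end{proof}

Thus $\Gamma$ is not proper, and Theorem \ref{obstr-thm} is proved.

\section{Classical groups}\label{class-sec}

It remains to prove Theorem \ref{main-thm}. Let $S$ be one of the
groups listed there.

\begin{prop}\label{even-prop}
If $n$ is even or $S$ is symplectic, then no proper group has Levi
factor $S$ of standard type.
\end{prop}
\begin{proof}
We check the hypotheses of Theorem \ref{obstr-thm}. They are clear for
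the trivial summands of $V$. For $\SL(n,\re)$, the weights of the
standard representation and its dual are $\pm\chi_1,\dots,\pm\chi_n$,
where the $\chi_i$ are the diagonal entries, and
$w_0\chi_i=\chi_{n+1-i}$. If $n$ is even, none of them is fixed. For
$\Sp(2n,\re)$, and for $\SO(n,n)$ with $n$ even, we have $w_0=-1$ on
$\mathfrak a$, and zero is not a weight of the standard
representation. For $\SO(n+1,n)$ we again have $w_0=-1$, and the zero
weight space of the standard representation is a line. We may
represent $w_0$ by a map which exchanges $n$ pairs of null basis
vectors. Its determinant is $1$, so it acts on that line by $(-1)^n$.
\end{proof}

The argument for the next proposition is close to those used in low
dimensions in \cite{fg,tomanov}.

\begin{prop}\label{dim-prop}
Let $S$ be $\SL(n,\re)$, $\SO(n,n)$ or $\SO(n+1,n)$. If a proper group
$\Gamma\subset\Aff(V)$ has Levi factor $S$ of standard type, then
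$\dim V\ge2n+1$.
\end{prop}
\begin{proof}
There is nothing to prove for $\SO(n+1,n)$. In the other two cases,
assume that $\dim V\le2n$. By Lemma \ref{perfect-lem} we may take the
Zariski closure $G=U\rtimes S$ to be perfect. Choose $g\in\Gamma$ with
$\bar g$ as in part (1) of Lemma \ref{lox-lem}. It has infinite order,
and so it has no fixed point. Thus $1$ is an eigenvalue of its linear
part, and $V$ has a trivial composition factor. This rules out
$\SO(n,n)$.

For $\SL(n,\re)$, it shows that $V$ has exactly one nontrivial
composition factor $E=V''/V'$, where $V'\subset V''$ are invariant
under the linear part of $G$. The linear action of $G$ on $V'$ and its
affine action on $V/V''$ are unipotent. Since $G$ is perfect, both are
trivial. So $\Gamma$ preserves $V''$, commutes with the translations
by $V'$, and acts by affine maps on $E$.

On $E$, the linear part of $g$ has determinant $1$ and no eigenvalue
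of modulus $1$. Replacing $g$ by $g^{-1}$ if necessary, we may assume
that its contracting subspace $E^-$ satisfies $n/2\le\dim E^-<n$. Let
$p\in V''$ lie over the fixed point of $g$ in $E$, so that $gp=p+\tau$
with $\tau\in V'$. The contracting subspace $V^-$ of $g$ in $V''$ maps
onto $E^-$. For each point $z$ of the affine subspace $\Pi=p+V^-+V'$,
the sequence $g^kz-k\tau$ is bounded as $k\to+\infty$.

By Zariski density there is a $\delta\in\Gamma$ with
$E^-+\bar\delta E^-=E$. The images of $\Pi$ and $\delta\Pi$ in $E$
then meet, and so there is a $z\in\Pi$ with $\delta z\in\Pi$. Now
$$(g^k\delta g^{-k})(g^kz-k\tau)=g^k\delta z-k\tau,$$
and the points on both sides remain bounded. Since $\Gamma$ is proper,
two of the elements $g^k\delta g^{-k}$ coincide. So $\delta$ commutes
with a positive power of $g$, and hence $\bar\delta E^-=E^-$. This
contradicts the choice of $\delta$.
\end{proof}

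For odd $n\ge3$, proper free groups on $\re^{2n+1}$ with Levi factor
$\SL(n,\re)$ or $\SO(n,n)$ are given by Theorem \ref{exist-thm}, and
with Levi factor $\SO(n+1,n)$ by \cite{ams02}. In each case the Levi
factor has standard type. The groups are torsion-free, so the
quotients are complete affine manifolds. Together with Propositions
\ref{even-prop} and \ref{dim-prop}, this proves Theorem
\ref{main-thm}.

\end{document}
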